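\documentclass[10pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newcommand{\R}{{\mathbb R}}
\newcommand{\proofstep}[2]{\par\smallskip\noindent
  {\bfseries Step~#1.}\ #2\par\nobreak\noindent\ignorespaces}

\begin{document}

\title{A fixed point construction of boundary singularities\\
for the Lane--Emden equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For $n\ge2$ and $(n+1)/(n-1)<p<(n+2)/(n-2)$, the equation
$\Delta u+u^p=0$ has a positive solution in the half-space which vanishes
on the boundary except at the origin, is asymptotic there to the
homogeneous singular solution, and decays like the Poisson kernel.
This answer to a question of del Pino--Musso--Pacard was obtained recently
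by Ao--Katayama--Wei and by Song--Zou, in both cases by continuation in
the exponent. We give a short proof at a fixed exponent, based on
Schauder's fixed point theorem and one energy identity. It uses no
linearization, Fredholm theory, or Liouville theorem.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction and main result}\label{s1}

We study the half-space problem
\begin{equation}\label{eq:main}
\left\{\begin{array}{ll}
\Delta u+u^p=0 & \text{ in }\R^n_+=\{x\in\R^n:x_n>0\},\\
u>0 & \text{ in }\R^n_+,\\
u=0 & \text{ on }\partial\R^n_+\setminus\{0\},
\end{array}\right.
\end{equation}
under the standing assumption
\begin{equation}\label{eq:range}
n\ge2,\qquad \frac{n+1}{n-1}<p<\frac{n+2}{n-2},
\end{equation}
where the upper bound is $+\infty$ if $n=2$. It is the local model for an
isolated boundary singularity of the Lane--Emden equation in a smooth
domain. Below the lower exponent in \eqref{eq:range}, very weak solutions
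of the Dirichlet problem are regular; see \cite[Section~1]{dmp}.

Let $\Sigma=\{\theta\in S^{n-1}:\theta_n>0\}$, and put $a=2/(p-1)$ and
$\beta=a(n-2-a)$. The homogeneous function $|x|^{-a}\phi(x/|x|)$ solves
\eqref{eq:main} exactly when
\begin{equation}\label{eq:profile}
\Delta_\theta\phi-\beta\phi+\phi^p=0\ \text{ in }\Sigma,\qquad
\phi>0\ \text{ in }\Sigma,\qquad
\phi=0\ \text{ on }\partial\Sigma.
\end{equation}
The following result of Bidaut-V\'eron, Ponce and V\'eron is contained in
\cite[Theorem~1.1(ii)]{bpv}.

\begin{theorem}[\cite{bpv}]\label{thm:bpv}
Under \eqref{eq:range}, problem \eqref{eq:profile} has exactly one
classical solution, denoted by $\phi_p$.
\end{theorem}

The same authors showed that $\phi_p$ describes all non-removable isolated
boundary singularities \cite[Theorem~1.2]{bpv}. To produce such
singularities in bounded domains, del Pino, Musso and Pacard \cite{dmp}
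used a solution of \eqref{eq:main}, the \emph{half-space cell}, which has
this profile at the origin but decays faster than $|x|^{-a}$ at infinity.
They found it for $p$ near $(n+1)/(n-1)$, and their Open problem~1 asks
for it in the whole range \eqref{eq:range}. The problem was solved by Ao,
Katayama and Wei \cite[Theorem~1.1]{akw} for $n\ge3$, and independently by
Song and Zou \cite[Proposition~1.4]{sz} for $n\ge2$. Our purpose is to
give a short proof of their theorem.

\begin{theorem}\label{thm:main}
Assume \eqref{eq:range}. Then \eqref{eq:main} has a solution
$u\in C^2(\overline{\R^n_+}\setminus\{0\})$ such that, uniformly in
$x/|x|\in\Sigma$,
\begin{equation}\label{eq:asymptotics}
u(x)=
\begin{cases}
|x|^{-\frac2{p-1}}\phi_p(x/|x|)(1+o(1)),& |x|\to0,\\[1mm]
|x|^{-n}x_n(1+o(1)),& |x|\to\infty.
\end{cases}
\end{equation}
Moreover, for some $C>0$,
\begin{equation}\label{eq:bound}
0<u(x)\le C|x|^{-\frac2{p-1}}\frac{x_n}{|x|}\qquad(x\in\R^n_+).
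\end{equation}
The boundary condition holds across the origin in the very weak sense:
$u$ and $x_nu^p$ belong to $L^1_{\rm loc}(\overline{\R^n_+})$, and
\begin{equation}\label{eq:veryweak}
\int_{\R^n_+}(u\Delta\zeta+u^p\zeta)\,dx=0
\quad\text{for all }\zeta\in C^2_c(\overline{\R^n_+})
\text{ with }\zeta|_{\partial\R^n_+}=0.
\end{equation}
\end{theorem}

Both earlier proofs start near $p=(n+1)/(n-1)$, where the cell is shown to
be unique and non-degenerate, and then move the exponent. In \cite{akw}
an inner and an exterior problem are matched and continued by analytic
global bifurcation theory. In \cite{sz} the continuation uses a mod-$2$
degree for Fredholm maps on a cylinder. Each proof needs spectral
information on the linearization at $\phi_p$, an index computation in
weighted spaces, and compactness based on Liouville theorems. These papers
also construct singular solutions in bounded domains. We do not treat
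that problem, and we make no claim about uniqueness or non-degeneracy of
the cell.

Our strategy is the following. After a Kelvin transform, the cell becomes
a solution $v$ of $-\Delta v=|y|^\kappa v^p$ which is $C^1$ at the origin.
We solve this equation in large half-balls with boundary value $cy_n$.
The constant $c\ge0$ is left unknown, and the size of $\sup v/|y|$ is
prescribed instead, so that Schauder's theorem applies directly. The main
observation is that the Emden--Fowler energy of the boundary value $cy_n$
is bounded above independently of $c$, and vanishes for $c=0$. The second
fact forces the fixed point to solve the right equation. The first gives
a scale-invariant upper bound, which prevents the solutions from
vanishing as the radius tends to infinity. Apart from linear elliptic
theory and Schauder's theorem, the only result used is the uniqueness in
Theorem~\ref{thm:bpv}.

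Several ingredients have precedents. The Kelvin transform and an
approximation in balls appear in \cite[Section~2.2]{akw}, where minimal
solutions give the cell as long as the homogeneous solution is stable.
Constructing entire supercritical solutions from a Pohozaev obstruction in
a ball, a topological argument and a passage to the limit is a known
scheme; see \cite{lgz,acdfgw,acgw}. In \cite{acdfgw,acgw} the approximate
solutions are radially decreasing, which locates their maxima; here that
role is played by the upper bound. The passage from an energy bound to an
$L^{p+1}$ bound and then to a pointwise bound follows an idea of Giga and
Kohn \cite{gk}, and is used for entire cells in
\cite[Proposition~3.1]{akw}. The normalization of our fixed point map is
a variant of the one in the usual proof of the Leray--Schauder theorem
\cite[Theorem~11.3]{gt}. The final identification of the singular profile
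is the standard energy argument, as in \cite{bpv} and
\cite[Section~2.2]{sz}.

Section~\ref{s2} introduces the transformed equations and the energy.
Section~\ref{s3} proves the uniform bound in half-balls.
Section~\ref{s4} constructs the cell and completes the proof of
Theorem~\ref{thm:main}.

\section{The Kelvin transform and the energy identity}\label{s2}

Set
\[
\sigma:=n-1-a,\qquad \alpha:=2a-(n-2),\qquad \kappa:=p(n-2)-(n+2).
\]
The lower bound in \eqref{eq:range} gives
\begin{equation}\label{eq:lower}
\sigma>0,\qquad \kappa+p=(p-1)\sigma-1>-1,
\end{equation}
and the upper bound gives
\begin{equation}\label{eq:upper}
\alpha>0,\qquad n(p-1)<2(p+1).
\end{equation}
We write $B_R=B_R(0)$ and $B_R^+=B_R\cap\R^n_+$. The letter $C$ denotes
positive constants depending only on $n$ and $p$.

We use three unknowns $u,v,w$, related by
\begin{equation}\label{eq:change}
u(x)=|x|^{2-n}v\Big(\frac{x}{|x|^2}\Big),\qquad
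w(\theta,t)=e^{(\sigma-1)t}v(e^t\theta),
\end{equation}
so that $u(x)=|x|^{-a}w(x/|x|,-\log|x|)$. By direct computation,
$\Delta u+u^p=0$ is equivalent to each of the equations
\begin{gather}
-\Delta v=|y|^\kappa v^p,\label{eq:v}\\
w_{tt}+\alpha w_t+\Delta_\theta w-\beta w+w^p=0.\label{eq:w}
\end{gather}
For $\lambda>0$, the dilation
\begin{equation}\label{eq:dilation}
v(y)\longmapsto\lambda^{\sigma-1}v(\lambda y)
\end{equation}
preserves \eqref{eq:v} and replaces $w(\theta,t)$ by
$w(\theta,t+\log\lambda)$.

By a \emph{regular solution in $B_R^+$} we mean a nonnegative function
\[
v\in C^1(\overline{B_R^+})\cap C^2(\overline{B_R^+}\setminus\{0\})
\]
which solves \eqref{eq:v} in $B_R^+$ and vanishes on $\{y_n=0\}$. Define
\[
F(\phi):=\int_\Sigma\Big(\frac12|\nabla_\theta\phi|^2+\frac\beta2\phi^2
-\frac{\phi^{p+1}}{p+1}\Big)d\theta,\qquad
E(t):=F(w(\cdot,t))-\frac12\int_\Sigma w_t(\theta,t)^2\,d\theta.
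\]

\begin{lemma}\label{lem:energy}
Let $v$ be a regular solution in $B_R^+$. Then
\begin{equation}\label{eq:decay}
|w|+|w_t|+|\nabla_\theta w|=O(e^{\sigma t})\qquad(t\to-\infty),
\end{equation}
and, for every $\tau\le\log R$,
\begin{equation}\label{eq:energy}
E(\tau)=\alpha\int_{-\infty}^\tau\int_\Sigma w_t^2\,d\theta\,dt.
\end{equation}
If $v\not\equiv0$, then $E(\log R)>0$.
\end{lemma}

\begin{proof}
Since $v$ is $C^1$ and $v(0)=0$, \eqref{eq:decay} follows from
\eqref{eq:change}. In particular $E(t)\to0$ as $t\to-\infty$. As $w_t=0$
on $\partial\Sigma$, integration by parts and \eqref{eq:w} give
\[
E'(t)=\int_\Sigma(-\Delta_\theta w+\beta w-w^p-w_{tt})\,w_t\,d\theta
=\alpha\int_\Sigma w_t^2\,d\theta.
\]
This proves \eqref{eq:energy}, and shows that $E\ge0$. If $E(\log R)=0$,
then $w$ does not depend on $t$, so $w\equiv0$ by \eqref{eq:decay}.
\end{proof}

\section{Uniform estimates in half-balls}\label{s3}

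We now impose the boundary value $cy_n$. The following estimate holds up
to the spherical part of the boundary, uniformly in $R$ and $c$.

\begin{proposition}\label{prop:bound}
There is $M=M(n,p)$ with the following property. Let $R>0$ and $c\ge0$,
and let $v\not\equiv0$ be a regular solution in $B_R^+$ with $v=cy_n$ on
$\partial B_R^+$. Then $c>0$ and
\begin{equation}\label{eq:universal}
v(y)\le M|y|^{1-\sigma}\qquad(y\in B_R^+).
\end{equation}
\end{proposition}

\begin{proof}
Put $L=\log R$ and $Q=\Sigma\times(-\infty,L)$. By \eqref{eq:decay}, $w$
attains its maximum $A$ over $\overline Q$, and \eqref{eq:universal} means
$A\le M$. The dilation \eqref{eq:dilation} replaces $(R,c)$ by
$(R/\lambda,\lambda^\sigma c)$ and leaves $A$ unchanged. We may therefore
assume that the maximum is attained at $t=0$. Thus $R\ge1$, and
$v(y_0)=A$ at some $y_0\in\overline{B_R^+}$ with $|y_0|=1$.

\proofstep{1}{Bound the energy by the boundary value.}
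We have $w(\theta,L)=b\theta_n$ with $b=cR^\sigma\ge c$. Since
$-\Delta_\theta\theta_n=(n-1)\theta_n$ and $n-1+\beta=(a+1)\sigma>0$,
\begin{equation}\label{eq:key}
E(L)+\frac12\int_\Sigma w_t(\theta,L)^2\,d\theta
=F(b\theta_n)=k_1b^2-k_2b^{p+1},
\end{equation}
where $k_1,k_2>0$ depend only on $n$ and $p$. The left side is positive by
Lemma~\ref{lem:energy}. Hence $0<b^{p-1}<k_1/k_2$; in particular $c>0$.
The right side of \eqref{eq:key} is then at most $C$, and
\eqref{eq:energy} yields
\begin{equation}\label{eq:step1}
c\le b\le C,\qquad 0\le E\le C,\qquad
\iint_Qw_t^2+\int_\Sigma w_t(\theta,L)^2\,d\theta\le C.
\end{equation}

\proofstep{2}{Establish a local $L^{p+1}$ bound.}
Let $\eta(t)=e^{-|t|}$. Multiply \eqref{eq:w} by $\eta w$ and integrate by
parts over $Q$; there is no contribution from $t=-\infty$, by
\eqref{eq:decay}. We obtain
\[
\iint_Q\eta w^{p+1}
=\iint_Q\eta\big(w_t^2+|\nabla_\theta w|^2+\beta w^2\big)
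+\iint_Q(\eta'-\alpha\eta)ww_t
-\eta(L)\int_\Sigma b\theta_nw_t(\theta,L)\,d\theta.
\]
By the definition of $E$,
\[
\int_\Sigma\big(|\nabla_\theta w|^2+\beta w^2\big)\,d\theta
=2E+\int_\Sigma w_t^2\,d\theta+\frac2{p+1}\int_\Sigma w^{p+1}\,d\theta.
\]
Substituting this identity gives
\[
\begin{aligned}
\frac{p-1}{p+1}\iint_Q\eta w^{p+1}
&=2\int_{-\infty}^L\eta E\,dt+2\iint_Q\eta w_t^2
+\iint_Q(\eta'-\alpha\eta)ww_t\\
&\quad-\eta(L)\int_\Sigma b\theta_nw_t(\theta,L)\,d\theta\\
&\le C+C\iint_Q\eta w^2.
\end{aligned}
\]
In the last line we used \eqref{eq:step1}, the Cauchy--Schwarz inequality,
$|\eta'|=\eta\le1$, and $\int_\R\eta\,dt=2$. Since $p+1>2$, Young's
inequality absorbs the last integral, and so
$\iint_Q\eta w^{p+1}\le C$.

On the ball $D=B_{1/2}(y_0)$ we have $1/2<|y|<3/2$. Returning to $v$, and
using $w\le A$, we find $C_1=C_1(n,p)>0$ such that
\begin{equation}\label{eq:step2}
\int_{D\cap B_R^+}v^{p+1}\,dy\le C,\qquad
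-\Delta v\le C_1A^p\quad\text{in }D\cap B_R^+.
\end{equation}

\proofstep{3}{Apply the mean value inequality.}
Set $z=v-cy_n$ in $\overline{B_R^+}$ and $z=0$ elsewhere. This function is
continuous in $\R^n$ and superharmonic in $B_R^+$, so $0\le z\le v$ in
$B_R^+$ by the maximum principle. We claim that
\[
h(y):=z(y)+\frac{C_1A^p}{2n}|y-y_0|^2
\]
is subharmonic in $D$. In $D\cap B_R^+$ we have $\Delta h\ge0$ by
\eqref{eq:step2}. At any other point of $D$, the nonnegative function $z$
vanishes, so both terms of $h$ satisfy the sub-mean value inequality on
balls centered there. This proves the claim.

For $0<\rho<1/2$, the mean value inequality for $h$, H\"older's inequality
and \eqref{eq:step2} now give
\[
A-c\le h(y_0)\le\frac1{|B_\rho|}\int_{B_\rho(y_0)}z\,dy+C_1A^p\rho^2
\le C\rho^{-\frac n{p+1}}+C_1A^p\rho^2.
\]
Define $\rho$ by $C_1A^{p-1}\rho^2=1/2$. If $\rho\ge1/2$, then
$A^{p-1}\le2/C_1$. Otherwise the last inequality and \eqref{eq:step1} give
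\[
\frac A2\le C+CA^{\frac{n(p-1)}{2(p+1)}}.
\]
The exponent on the right is less than $1$ by \eqref{eq:upper}. In both
cases $A$ is bounded in terms of $n$ and $p$.
\end{proof}

\section{Construction of the half-space cell}\label{s4}

By \eqref{eq:lower} we can fix $q>n$ such that
$|y|^{\kappa+p}\in L^q_{\rm loc}(\R^n)$. We work with functions which are
odd in $y_n$, so that all elliptic estimates are applied in full balls.

\subsection{The fixed point argument}

We use Schauder's theorem in the following form: a continuous map of a
nonempty closed convex subset of a Banach space into itself, with
relatively compact image, has a fixed point \cite[Corollary~11.2]{gt}.

\begin{proposition}\label{prop:fixed}
For every $R>0$ there are $c>0$ and a regular solution $v$ in $B_R^+$ such
that $v=cy_n$ on $\partial B_R^+$ and
\begin{equation}\label{eq:size}
\frac12\le\sup_{B_R^+}\frac{v(y)}{|y|}\le1.
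\end{equation}
The odd extension of $v$ belongs to $W^{2,q}(B_R)$.
\end{proposition}

\begin{proof}
Let $X$ be the Banach space of functions in $C^1(\overline{B_R})$ which
are odd in $y_n$. Put
\[
N(v):=\sup_{B_R^+}\frac{|v(y)|}{|y|},\qquad
K:=\{v\in X:\ v\ge0\text{ in }B_R^+,\ N(v)\le1\}.
\]
The norm $N$ is continuous on $X$, since $N(v)\le\|\nabla v\|_\infty$.
Hence $K$ is closed and convex. Note that $N(y_n)=1$.

For $v\in K$, let $Tv\in W^{2,q}(B_R)\cap W^{1,q}_0(B_R)$ be the solution
of
\[
-\Delta(Tv)=|y|^\kappa|v|^{p-1}v\quad\text{in }B_R;
\]
see \cite[Theorem~9.15 and Lemma~9.17]{gt}. The right side is bounded in
absolute value by $|y|^{\kappa+p}\in L^q(B_R)$. Thus $T(K)$ is bounded in
$W^{2,q}(B_R)$, hence relatively compact in $C^1(\overline{B_R})$, and $T$
is continuous by dominated convergence. By uniqueness $Tv$ is odd, and the
maximum principle in $B_R^+$ gives $Tv\ge0$ there. Define
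\[
\Phi(v):=\frac{Tv+(1-N(Tv))_+\,y_n}{\max\{1,N(Tv)\}}.
\]
The triangle inequality gives $N(\Phi(v))\le1$. Therefore $\Phi$ maps $K$
continuously into a relatively compact subset of $K$, and it has a fixed
point $v$.

Put $m=N(Tv)$, $\mu=1/\max\{1,m\}$ and $c=(1-m)_+$. Then
$v=\mu Tv+cy_n\in W^{2,q}(B_R)$ and
\[
-\Delta v=\mu|y|^\kappa|v|^{p-1}v\quad\text{in }B_R,\qquad
v=cy_n\quad\text{on }\partial B_R.
\]
The right side of the equation is $C^1$ away from the origin, so
$v\in C^2(\overline{B_R}\setminus\{0\})$ by interior and boundary
regularity. Thus $\mu^{1/(p-1)}v$ is a regular solution in $B_R^+$.

If $m\ge1$, then $N(v)=1$ and $c=0$, which contradicts
Proposition~\ref{prop:bound} applied to $\mu^{1/(p-1)}v$. Hence $m<1$,
$\mu=1$, and $v=Tv+(1-m)y_n$. Both terms are nonnegative in $B_R^+$, so
$N(v)\ge\max\{m,1-m\}\ge1/2$.
\end{proof}

\subsection{Completion of the proof of Theorem~\ref{thm:main}}

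It remains to let the radius tend to infinity and to read off the two
asymptotic behaviors.

\proofstep{1}{Obtain a nonzero entire solution.}
Let $v_j$ be the odd solution given by Proposition~\ref{prop:fixed} for
$R=j$. In $B_j$ we have $|v_j|\le|y|$ and
$|\Delta v_j|\le|y|^{\kappa+p}$. By the interior $W^{2,q}$ estimate
\cite[Theorem~9.11]{gt}, a subsequence converges in $C^1_{\rm loc}(\R^n)$
to an odd function $v$. The limit solves
$-\Delta v=|y|^\kappa|v|^{p-1}v$ and is $C^2$ away from the origin. Hence
it is a regular solution in every $B_R^+$, and
Proposition~\ref{prop:bound} applied to $v_j$ gives
\begin{equation}\label{eq:limitbound}
0\le v(y)\le M|y|^{1-\sigma}\qquad(y\in\R^n_+).
\end{equation}

By \eqref{eq:size} there are points $\xi_j\in B_j^+$ with
$v_j(\xi_j)\ge|\xi_j|/3$. Then \eqref{eq:universal} implies
$|\xi_j|\le R_0:=(3M)^{1/\sigma}$. Since $v_j(0)=0$, the mean value
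theorem shows that $|\nabla v_j|\ge1/3$ at some point of $B_{R_0}$. The
$C^1$ convergence therefore gives $v\not\equiv0$.

\proofstep{2}{Determine the behavior of $u$ at infinity.}
As $v$ is superharmonic in $\R^n_+$, the strong maximum principle and the
Hopf lemma give $v>0$ in $\R^n_+$ and $\partial_nv(0)>0$. The dilation
\eqref{eq:dilation} preserves \eqref{eq:limitbound} and multiplies
$\partial_nv(0)$ by $\lambda^\sigma$, so we may assume $\partial_nv(0)=1$.
Since $v$ is $C^1$,
\[
\frac{v(y)}{y_n}=\int_0^1\partial_nv(y',sy_n)\,ds\longrightarrow1
\qquad(y=(y',y_n)\to0).
\]
Define $u$ and $w$ by \eqref{eq:change}. Then
$u\in C^2(\overline{\R^n_+}\setminus\{0\})$ solves \eqref{eq:main}, and the
last limit is the second line of \eqref{eq:asymptotics}.

\proofstep{3}{Determine the behavior of $u$ at the origin.}
By \eqref{eq:limitbound}, the odd extension of $w$ is a bounded solution
of \eqref{eq:w} on $S^{n-1}\times\R$, with $w^p$ read as $|w|^{p-1}w$.
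Interior $W^{2,q}$ and Schauder estimates on strips of unit length give
\begin{equation}\label{eq:C2}
\|w\|_{C^{2,1/2}(S^{n-1}\times\R)}\le C.
\end{equation}
Every $f\in C^1(\overline\Sigma)$ vanishing on $\partial\Sigma$ satisfies
\begin{equation}\label{eq:division}
|f(\theta)|\le\frac\pi2\|\nabla_\theta f\|_\infty\,\theta_n.
\end{equation}
Hence $w\le C\theta_n$, which is \eqref{eq:bound}.

The energy $E$ is bounded by \eqref{eq:C2}. Lemma~\ref{lem:energy} then
shows that
\[
E_\infty:=\lim_{t\to+\infty}E(t)=\alpha\iint_{\Sigma\times\R}w_t^2
\in(0,\infty).
\]
Let $t_j\to+\infty$. By \eqref{eq:C2}, a subsequence of
$w(\theta,t+t_j)$ converges in $C^2(\overline\Sigma\times[-1,1])$. Since
$w_t$ is square integrable, the limit is a function $\phi(\theta)\ge0$
independent of $t$. It satisfies the equation and the boundary condition
in \eqref{eq:profile}, and $F(\phi)=E_\infty>0$. Thus $\phi\not\equiv0$,
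so $\phi>0$ by the strong maximum principle, and $\phi=\phi_p$ by
Theorem~\ref{thm:bpv}. As the sequence $t_j$ was arbitrary,
\[
w(\cdot,t)\longrightarrow\phi_p\quad\text{in }C^2(\overline\Sigma)
\qquad(t\to+\infty).
\]
The Hopf lemma gives $\inf_\Sigma\phi_p/\theta_n>0$. Applying
\eqref{eq:division} to $w(\cdot,t)-\phi_p$, we conclude that
$w(\cdot,t)/\phi_p\to1$ uniformly in $\Sigma$. This is the first line of
\eqref{eq:asymptotics}.

\proofstep{4}{Verify the very weak identity.}
By \eqref{eq:C2}, $u\le C|x|^{-a}$ and
$|\nabla u|+x_nu^p\le C|x|^{-a-1}$. Since $a+1<n$, both $u$ and $x_nu^p$
are locally integrable in $\overline{\R^n_+}$. A test function $\zeta$ as
in \eqref{eq:veryweak} satisfies $|\zeta|\le\|\nabla\zeta\|_\infty x_n$.
Green's formula in $\R^n_+\setminus B_\rho$ therefore gives
\[
\int_{\R^n_+\setminus B_\rho}(u\Delta\zeta+u^p\zeta)\,dx
=O(\rho^{n-1-a})=O(\rho^\sigma).
\]
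Letting $\rho\to0$ proves \eqref{eq:veryweak}, and with it
Theorem~\ref{thm:main}.\qed

\end{document}
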